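\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}{Fact}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}

\begin{document}
\title[Orbit type asymptotics]{Asymptotics of orbit types in the Sharkovsky order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic orbit of a continuous interval map induces a cyclic permutation, and this permutation forces the map to have certain other periods. For every fixed $m$, we find the asymptotic number of $n$-cycles that fail to force period $m$. For $m=3$, their proportion among all $n$-cycles is asymptotic to
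$$
\sqrt{2\pi n}\;2^{-n}\quad(n\text{ even}),\qquad\qquad 8\sqrt{2\pi/n}\,(\log n)\,2^{-n}\quad(n\text{ odd}).
$$
For $m=2^kq$ with $q\ge 3$ odd, and $n$ a multiple of $2^k$, the exponential rate is $2^{-(k+1)n}$, and $q$ affects only lower order factors.

As applications, we obtain the asymptotic number of $n$-cycles of each fixed Sharkovsky type, and an analogue of the Erd\H{o}s--Kleitman--Rothschild theorem: almost every cycle of even length that does not force period three exchanges the two halves of $\{1,\dots,n\}$, and so forces no odd period greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Sharkovsky's theorem says which periods of an interval map imply which others. Theorems~\ref{thm:three} and~\ref{thm:main} below give an enumerative form of it, in which the periodic orbits of length $n$ are counted by the periods that they imply. We first fix terminology, for which~\cite{ALM} is the standard reference.

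\subsection{Preliminaries}
Write $C_n$ for the set of the $(n-1)!$ cyclic permutations of $[n]=\{1,\dots,n\}$. A periodic orbit $t_1<\dots<t_n$ of a continuous interval map has {\it orbit type} $\pi\in C_n$ if $t_i$ is sent to $t_{\pi(i)}$ for all $i$. We say that $\pi$ {\it forces} a cycle $\theta$, or a period $m$, if every such map with an orbit of type $\pi$ has an orbit of type $\theta$, or of least period $m$. Let $f_\pi:[1,n]\to[1,n]$ agree with $\pi$ on the integers and be affine between them. It is classical that $\pi$ forces exactly the orbit types, and hence the periods, that occur in $f_\pi$ (see~\cite{Bal} and~\cite[Section 2.6]{ALM}).

The {\it Sharkovsky order} is
$$
3\prec5\prec7\prec\dots\prec2\cdot3\prec2\cdot5\prec\dots\prec4\cdot3\prec4\cdot5\prec\dots\prec8\prec4\prec2\prec1.
$$
Sharkovsky~\cite{Sha} proved that a map with period $m$ has every period $m'\succ m$. A cycle has {\it Sharkovsky type} $m$ if $m$ is the first period in this order that it forces. Set
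$$
a_n(m)=\big|\{\pi\in C_n:\ \pi\text{ does not force period }m\}\big|.
$$
In particular, $a_n(3)$ counts the orbit types that do not force all periods.

E.~Lundberg~\cite{Lun} proved that almost all orbit types force period three. One sufficient condition is a {\it stretching pair} $\pi(i)<i<j<\pi(j)$ (see~\cite{BM,CLN,Lun}). R.~F.~de Andrade, E.~Lundberg and B.~Nagle~\cite{ALN} showed that $(1/(2\log2)+o(1))^n\,n!$ cycles have no such pair, so that
\begin{equation}\label{eq:old}
a_n(m)\le a_n(3)\le(0.7213\ldots+o(1))^n\,n!.
\end{equation}
This is the best upper bound that we know of in the literature, and it leads to the following question.

\begin{quest}\label{Q}
For fixed $m$, how large is $a_n(m)$, and what does a typical cycle counted by $a_n(m)$ look like?
\end{quest}

If $m$ is a power of two, then $a_n(m)=0$ for $n\ge m$ by Sharkovsky's theorem. We answer Question~\ref{Q} for all other $m$.

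\subsection{Historical remark}
Exact counts by Sharkovsky type are known when the type is close to the length. For odd $n\ge3$, \v{S}tefan~\cite{Ste} showed that up to reflection there is one $n$-cycle of type $n$. For odd $n\ge7$, Abdulla, Abdulla, Abdulla and Iqbal~\cite{AAAI} showed that up to reflection there are $2n-5$ of type $n-2$. The $2^k$-cycles of type $2^k$ were counted by Bernhardt~\cite{Ber}.

There is also a useful parallel with graphs. A cycle has a {\it division} if it exchanges the two halves of $[n]$. By work of Li, Misiurewicz, Pianigiani and Yorke~\cite{LMPY}, a cycle of length $n>1$ has a division precisely when it forces no odd period greater than one. Such cycles thus play the part of bipartite graphs. Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that almost every triangle-free graph is bipartite, and Corollary~\ref{cor:typical} below is the corresponding statement for interval maps.

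\subsection{Main Results}
We start with period three, where the true exponential rate in~(\ref{eq:old}) turns out to be $1/2$.

\begin{thm}\label{thm:three}
As $n\to\infty$,
$$
\frac{a_n(3)}{(n-1)!}=(1+o(1))\,\frac{\sqrt{2\pi n}}{2^{n}}\times
\begin{cases}1&\text{if $n$ is even,}\\[2pt] 8(\log n)/n&\text{if $n$ is odd.}\end{cases}
$$
\end{thm}

\noindent Theorem~\ref{thm:three} is deduced in Section~\ref{sec:three} from a result for all periods, which needs some notation.

Let $\cD_k(n)$ be empty unless $2^k\mid n$. If $2^k\mid n$, let it be the set of $\pi\in C_n$ which, for every $j\le k$, permute the $2^j$ consecutive blocks of $n/2^j$ integers. We call these the {\it blocks of level $j$}. So $\cD_0(n)=C_n$, and $\cD_1(n)$ consists of the cycles with a division. The next fact is well known, and a short proof is in the Appendix.

\begin{fact}\label{fact}
Let $K=2^k$ divide $n$, and put $\kappa_k=2^{K-k-1}$.
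\begin{enumerate}
\item $|\cD_k(n)|=\kappa_k\,((n/K)!)^K/(n/K)$.
\item If $\pi\in\cD_k(n)$, then every periodic orbit of $f_\pi$ whose period is not a power of two lies in the convex hulls of the blocks of level $k$.
\end{enumerate}
\end{fact}

From now on we fix $k\ge0$ and an odd $q\ge3$, and we set
\begin{equation}\label{eq:notation}
K=2^k,\qquad m=Kq,\qquad L=m-1,\qquad R=2K,\qquad M=n/R .
\end{equation}
Implied constants may depend on $m$. Define
\begin{equation}\label{eq:Dmu}
D_n=\kappa_{k+1}\frac{\Gamma(M+1)^R}{M}\qquad\text{and}\qquad \mu_n=\mu_n(m)=\frac{R\,(m-1)\log n}{M^{m-2}} .
\end{equation}
Note that $D_n=|\cD_{k+1}(n)|$ when $n/K$ is even.

\begin{thm}\label{thm:main}
If $n>K$ and $K\nmid n$, then $a_n(m)=0$. As $n\to\infty$ through multiples of $K$,
$$
a_n(m)=\begin{cases}
D_n\left(1+\left(\tfrac12+o(1)\right)\mu_n^2\right)&\text{if $n/K$ is even,}\\[3pt]
(1+o(1))\,D_n\,\mu_n&\text{if $n/K$ is odd.}
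\end{cases}
$$
\end{thm}

\noindent The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:main}.

\subsection{Applications}
We give two consequences of Theorem~\ref{thm:main}, and then compare the forcing of a period with the forcing of a single orbit type.

\subsubsection{Sharkovsky types}
Let $T_n(m)$ be the number of $n$-cycles of Sharkovsky type $m$. Every positive integer other than a power of two has the form $3K$ or $K(q+2)$, so the next statement covers all of these types.

\begin{cor}\label{cor:types}
As $n\to\infty$ through multiples of $K$, we have $T_n(3K)\sim|\cD_k(n)|$ and
$$
T_n\big(K(q+2)\big)\sim\begin{cases}\frac12D_n\,\mu_n(Kq)^2&\text{if $n/K$ is even,}\\[2pt] D_n\,\mu_n(Kq)&\text{if $n/K$ is odd.}\end{cases}
$$
\end{cor}

For example, type $5$ is exponentially rarer than type $3$. Each later step along $5,7,9,\dots$ costs only a factor of order $n^2$ for odd $n$, and of order $n^4$ for even $n$.

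\subsubsection{Typical structure}
The second application addresses the structural half of Question~\ref{Q}.

\begin{cor}\label{cor:typical}
Along multiples of $K$, we have $(a_n(m)/n!)^{1/n}\to2^{-k-1}$. Along multiples of $2K$, almost every $n$-cycle that does not force period $m$ lies in $\cD_{k+1}(n)$, and so forces none of the periods $3K,5K,7K,\dots$.
\end{cor}

\noindent When $n/K$ is odd, our proof shows that almost every such cycle has exactly one defect, in the sense of Definition~\ref{def:config} below.

\subsubsection{Stretching pairs}
Although the constant in~(\ref{eq:old}) is not sharp for any period, it is sharp for almost every individual orbit type. Let $a_n(\theta)$ be the number of $n$-cycles that do not force a given cycle $\theta$.

\begin{prop}\label{prop:theta}
For every fixed cycle $\theta$,
$$
a_n(\theta)\le\left(\frac1{2\log2}+o(1)\right)^n n!,
$$
and equality holds if $\theta$ has a stretching pair.
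\end{prop}

\noindent This follows quickly from~\cite{ALN,ES}, as we show in Section~\ref{sec:theta}. We do not know the rate for a general $\theta$ without stretching pairs.

\subsection{Proofs of Corollaries~\ref{cor:types} and~\ref{cor:typical}}
The corollaries and Theorem~\ref{thm:main} rest on a combinatorial description of the cycles that do not force period $m$.

\begin{definition}\label{def:config}
A {\it configuration} consists of disjoint nonempty finite chains $X_r$, $r\in\Z/R\Z$, called {\it rays}, and a cyclic permutation $\pi$ of their union with $\pi(X_r)\subseteq X_{r+1}\cup X_{r+1+K}$. Isomorphic configurations are identified. The least and greatest points of a ray are its {\it bottom} and {\it top}. A point $x\in X_r$ is a {\it defect} if $\pi(x)\in X_{r+1+K}$. Otherwise the step $x\mapsto\pi(x)$ is {\it ordinary}. The configuration is {\it admissible} if
\begin{enumerate}
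\item[(A1)] no bottom is a defect, and
\item[(A2)] $U^L(\pi(p))<p$ for every defect $p$,
\end{enumerate}
where $U:X_r\to X_{r+1}$ is the nondecreasing map
$$
U(x)=\max\{\pi(y):\ y\in X_r,\ y\le x,\ y\text{ is not a defect}\}.
$$
\end{definition}

The two sides of (A2) lie in the same ray, because $R$ divides $m+K$. The map $U$ is a discrete relative of the monotone upper bound maps of rotation theory~\cite[Chapter 3]{ALM}.

A {\it frame} is one of the $\kappa_{k+1}$ cycles $\phi\in\cD_{k+1}(R)$. A frame and a configuration on $n$ points {\it build} a member of $\cD_k(n)$ as follows. Take $R$ slots from left to right, and put $X_r$ in slot $\phi^r(1)$. Then $X_r$ and $X_{r+K}$ occupy a pair of slots $2i-1,2i$. Lay these two chains out in opposite directions, with their bottoms adjacent.

\begin{lemma}\label{lem:connection}
Let $n>K$.
\begin{enumerate}
\item A cycle $\pi\in C_n$ forces no period preceding $3K$ if, and only if, $\pi\in\cD_k(n)$.
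\item Building is a bijection from pairs consisting of a frame and an admissible configuration on $n$ points to the $n$-cycles that do not force period $m$.
\end{enumerate}
\end{lemma}

\noindent We prove Lemma~\ref{lem:connection} in Section~\ref{sec:connection}. Statement~(1) is classical (cf.~\cite{LMPY,ALM}), and comes out of the argument for Statement~(2).

We can now derive the corollaries. By Statement~(1), $T_n(3K)=|\cD_k(n)|-a_n(3K)$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
|\cD_k(n)|=e^{o(n)}(2M/e)^n\qquad\text{and}\qquad D_n=e^{o(n)}(M/e)^n,
\end{equation}
so Theorem~\ref{thm:main} shows that the subtracted term is negligible. Next, $T_n(m+2K)=a_n(m)-a_n(m+2K)$. The quantity $D_n$ is the same for both terms, while $\mu_n(m+2K)=o(\mu_n(m))$. This proves Corollary~\ref{cor:types}. Corollary~\ref{cor:typical} follows from Theorem~\ref{thm:main}, from~(\ref{eq:stirling}), and from Statement~(1) with $k+1$ in place of $k$.

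\begin{remark}
Take $m=3$ and $n=7$, where an admissible configuration has one defect $p$, lying in a ray of four points. The positions of $(\pi(p),p)$ in that ray can be $(1,3)$, $(1,4)$ or $(2,4)$, and these give $2$, $6$ and $2$ cycles. Either ray can be the longer one, so $a_7(3)=20$. This agrees with the count $2(1+9)$ from~\cite{Ste,AAAI}.
\end{remark}

\section{Proof of Lemma~\ref{lem:connection}}\label{sec:connection}

We need two observations. The first concerns configurations alone.

\begin{obs}\label{obs:tau}
In an admissible configuration on $n$ points, $U$ sends tops to tops, and every $x$ has an iterate $U^j(x)$ which is a top. Let $\tau(x)$ be the least such $j\ge0$. Then $\tau$ is nonincreasing on each ray, and
\begin{equation}\label{eq:tau}
\tau(U(x))\ge\tau(x)-1\ \text{ for all }x,\qquad \tau(\pi(p))\ge\tau(p)+L\ \text{ for all defects }p.
\end{equation}
Moreover, there are at most $n/m$ defects.
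\end{obs}

\begin{proof}
Let $z_0$ be the bottom of $X_0$ and put $z_j=U^j(z_0)$. Since $z_R\ge z_0$, we have $z_{j+R}\ge z_j$ for all $j$. Let $Z$ be the set of points $x$ with $x\le z_j$ for some $j$. For $x\in Z$ we may take $j\ge L$. If $x$ is not a defect, then $\pi(x)\le z_{j+1}$. If it is, then $\pi(x)<z_{j-L}$, since otherwise $U^L(\pi(x))\ge z_j\ge x$. Thus $Z$ is invariant under the cycle $\pi$ and contains every point. So $z_j$ is a top for all large $j$, and the first sentence follows from the monotonicity of $U$.

The monotonicity of $\tau$ and the first inequality in~(\ref{eq:tau}) are now clear. For a defect $p$, the point $U^L(\pi(p))$ is below $p$ and so is not a top. Hence $\tau(\pi(p))=L+\tau(U^L(\pi(p)))\ge L+\tau(p)$. Finally, an ordinary step lowers $\tau$ by at most one. If there are $d$ defects, going once around the cycle gives $dL\le n-d$.
\end{proof}

Let $\pi\in\cD_k(n)$ with $n>K$, and write $f=f_\pi$. Let $B_0$ be the leftmost block of level $k$, and put $B_l=\pi^l(B_0)$ for $l\in\Z/K\Z$. Let $g$ be the restriction of $f^K$ to the convex hull of $B_0$. The map $f$ permutes the hulls cyclically, so by Fact~\ref{fact}, $\pi$ forces period $m$ exactly when $g$ has period $q$.

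\begin{obs}\label{obs:config}
If $n>K$ and $\pi\in\cD_k(n)$ does not force period $m$, then $g$ has exactly one fixed point, and $\pi$ is built from a frame and an admissible configuration.
\end{obs}

\begin{proof}
If $g(t)$ is not an integer, then $g$ is affine and nonconstant near $t$. This applies to every fixed point $b$, as the integers have period $n>K$ under $f$.

Suppose that the slope at $b$ is positive. Let $z$ be the first point to the right of $b$ with $g(z)=b$, or the right end of the hull if there is none. Then $g\ge b$ on $[b,z]$. If $[b,z]$ were invariant, it would contain an integer: the maximum value of $g$ on $[b,z]$ in the first case, and $z$ in the second. It would then contain all of $B_0$, although $\min B_0<b$. So $g$ exceeds $z$ somewhere on $[b,z]$, and in particular $g(z)=b$. Choose $y\in(b,z)$ with $g(y)=z$, and $t\in(b,y)$ with $g(t)=y$. Then $g^3(t)<t<g(t)<g^2(t)$, so $g$ has all periods by Li and Yorke~\cite{LY}. This is a contradiction. Hence the slope is negative at every fixed point, and there is only one fixed point $o_0$.

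The points $o_l=f^l(o_0)$ cut each block into two nonempty sides. The local action of $f$ at these points permutes the $R$ sides, and it does so cyclically because $g$ decreases at $o_0$. This permutation is a frame. Call the sides $X_0,X_1,\dots$ in the order visited, starting with the leftmost, and order each one away from its point $o_l$. We get a configuration which, with this frame, builds $\pi$. It satisfies (A1), since $f$ is affine on the unit interval around $o_l$.

For $x\in B_l$, let $S(x)$ be the closed real interval between $o_l$ and $x$. We claim that
\begin{equation}\label{eq:key}
x\notin f^m(S(x))\qquad\text{for all }x\in[n].
\end{equation}
Since $q$ is odd, $f^m$ sends the points of $S(x)$ near $o_l$ to the other side of $o_l$. If it also sent a point of $S(x)$ to $x$, it would have a fixed point in $S(x)\setminus\{o_l\}$. Then $g$ would have a period $q'>1$ dividing $q$, and so period $q$ by Sharkovsky's theorem. This proves~(\ref{eq:key}).

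Now $f(S(x))$ contains both $S(\pi(x))$ and $S(U(x))$. For a defect $p$ we therefore have $f^m(S(p))\supseteq S(U^L(\pi(p)))$, and (A2) follows from~(\ref{eq:key}).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:connection}: Statement (1)}
The periods preceding $3K$ are the numbers $2^jq'$ with $j<k$ and $q'\ge3$ odd. By Fact~\ref{fact}, a member of $\cD_k(n)$ forces none of them. Conversely, suppose that $\pi$ forces none of them and that $\pi\in\cD_j(n)$ for some $j<k$. Apply both observations with $j$ in place of $k$, and with a period $2^jq'>n$ in place of $m$. The resulting configuration has no defects. So $\pi$ permutes its $2^{j+1}$ rays, which means that $\pi\in\cD_{j+1}(n)$. Induction on $j$ completes the proof.

\subsection{Proof of Lemma~\ref{lem:connection}: Statement (2)}
By Statement~(1) and Observation~\ref{obs:config}, every cycle that does not force period $m$ is built from a frame and an admissible configuration.

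Conversely, let $\pi$ be built in this way. By (A1), $f$ maps the unit interval between the two bottoms in $B_l$ affinely over the corresponding interval in $B_{l+1}$. These intervals therefore contain a periodic orbit $(o_l)$ of period $K$, and the local action of $f$ along it is the given frame. Define $S(x)$ as before.

Suppose that $f$ has an orbit $t_0,\dots,t_{m-1}$ of period $m$, listed in order of time. It lies in the hulls of the blocks and misses the points $o_l$. Let $x_i$ be the lowest point of the appropriate ray with $t_i\in S(x_i)$. For $x\in B_l$, the set $f(S(x))$ is the convex hull of $o_{l+1}$ and the points $\pi(y)$ with $y\le x$. So for each $i\in\Z/m\Z$,
$$
\text{either}\quad x_{i+1}\le U(x_i),\qquad\text{or}\quad x_{i+1}\le\pi(p)\ \text{ for some defect }p\le x_i .
$$
Say that the second case occurs $\nu$ times. The ray index returns to its initial value, so $R$ divides $m+\nu K$, and $\nu$ is odd. By~(\ref{eq:tau}) we have $\nu L\le m-\nu$, so $\nu=1$. If this one occurrence is at $i$, then $p\le x_i=x_{i+m}\le U^L(\pi(p))$, contrary to (A2). Thus $\pi$ does not force period $m$.

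Finally, $o_0$ is the only fixed point of $g$ by Observation~\ref{obs:config}. So $\pi$ determines the rays and the frame, and building is injective.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The first assertion of the theorem follows from Statement~(1) of Lemma~\ref{lem:connection}, so let $n$ be a large multiple of $K$. Let $a_{n,d}$ be the number of cycles counted by $a_n(m)$ whose configuration has $d$ defects. Following the ray index around the cycle shows that $a_{n,d}=0$ unless
\begin{equation}\label{eq:parity}
d\equiv n/K\pmod 2 .
\end{equation}
If $n/K$ is even, then $a_{n,0}=D_n$. We will prove that
\begin{equation}\label{eq:goal}
a_{n,d}\sim D_n\frac{\mu_n^d}{d!}\quad\text{for fixed $d$ satisfying~(\ref{eq:parity})},\qquad\text{and}\qquad\sum_{d\ge3}a_{n,d}=o(D_n\mu_n^2).
\end{equation}
These statements imply the theorem. We use separate estimates when $d$ is of order $n$, when $d\le\delta n$, and when $d$ is fixed.

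\subsection{Three lemmas and the derivation of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:many}
For every $\delta>0$ there is $c_0>0$ such that $\sum_{d>\delta n}a_{n,d}\le e^{-c_0n}D_n$ for all large $n$.
\end{lemma}

For $d\le\delta n$, where $\delta=\delta(m)$ is small, we use a random model. A configuration with a marked starting point has a {\it word} $w=(r_t)_{t\in\Z/n\Z}$, which lists the rays in the order visited. Here $r_{t+1}-r_t$ is $K+1$ at the defects and $1$ elsewhere. Under~(\ref{eq:parity}) there are $R\binom nd$ words with $d$ defects. If the letter $r$ occurs $n_r$ times, then $w$ belongs to $\prod_r n_r!$ marked configurations.

To choose one of these uniformly, give each point $x$ an independent uniform {\it label} $h(x)\in(0,1)$, and order each ray by its labels. Let $\cA$ be the event that the result is admissible, and put $P(w)=\PP(\cA)$.

We have $|n_r-n_{r+1}|\le d$, so $n_r=M+O(d)$. As $\sum_r n_r=RM$, Taylor's formula for $\log\Gamma$ gives $\prod_r n_r!=\Gamma(M+1)^Re^{O(d^2/n)}$. Let $\overline P_d$ be the mean of $P(w)$ over the words with $d$ defects. Then Lemma~\ref{lem:connection} yields
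\begin{equation}\label{eq:model}
a_{n,d}=\frac{\kappa_{k+1}}n\sum_wP(w)\prod_rn_r!=D_n\binom nd\,\overline P_d\;e^{O(d^2/n)} .
\end{equation}

\begin{lemma}\label{lem:few}
There are $\delta,c_1>0$ such that every word with $d$ defects, $1\le d\le\delta n$, satisfies
$$
P(w)\le\left(c_1(d/n)^L\log^{L+2}(n/d)\right)^d .
$$
\end{lemma}

Call a word {\it separated} if any two of its defects are at distance more than $2m$ in $\Z/n\Z$.

\begin{lemma}\label{lem:fixed}
For fixed $d\ge1$, we have $P(w)\sim(LM^{-L}\log n)^d$ uniformly over the separated words with $d$ defects.
\end{lemma}

Assume the three lemmas. For fixed $d$, the proportion of words that are not separated is $O(1/n)$, and by Lemma~\ref{lem:few} their contribution to $\overline P_d$ is $o(n^{-Ld})$. Since $nLM^{-L}\log n=\mu_n$, the first half of~(\ref{eq:goal}) follows from~(\ref{eq:model}) and Lemma~\ref{lem:fixed}.

For the second half, (\ref{eq:model}) and Lemma~\ref{lem:few} give a constant $c_2$ with
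$$
a_{n,d}\le D_n\left(c_2(d/n)^{m-2}\log^{m+1}(n/d)\right)^d\qquad(1\le d\le\delta n).
$$
So each term with $3\le d<8m$ is $o(D_n\mu_n^2)$. After decreasing $\delta$, the right side is at most $D_n(d/n)^{d/2}$, which decreases in $d$ on this range. The terms with $8m\le d\le\delta n$ thus add up to $O(D_nn^{1-4m})=o(D_n\mu_n^2)$. Lemma~\ref{lem:many} handles the rest. It remains to prove the three lemmas.

\subsection{Proof of Lemma~\ref{lem:many}}
Let $\pi$ be counted by $a_n(m)$. In the notation of Section~\ref{sec:connection}, put $J(x)=f(S(x))\cap\Z$. This is a set of consecutive integers, made up of initial segments of the two rays in the next block. It grows with $x$ along each ray, and it contains $\pi(y)$ for all $y\le x$.

We first prove an analogue of Mantel's theorem:
\begin{equation}\label{eq:mantel}
\sum_{x\in[n]}|J(x)|\le nM .
\end{equation}
Put $E_l=\sum_{x\in B_l}|J(x)|$. Among the pairs $(x,y)\in B_l\times B_{l+1}$, exactly $E_l$ have $y\in J(x)$, and exactly $E_{l+1}$ have $x\in\pi^{m-2}(J(y))$. A pair with both properties would give
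$$
x\in f^{m-1}(S(y))\subseteq f^m(S(x)),
$$
contrary to~(\ref{eq:key}). So $E_l+E_{l+1}\le(2M)^2$, and summing over $l$ gives~(\ref{eq:mantel}).

Enlarge $J(x)$ to $J^+(x)$ by extending each of its two initial segments until its length is a multiple of $\lceil\sqrt n\,\rceil$ or it fills its ray. The family $(J^+(x))_{x\in[n]}$ is determined by the frame, the sizes of the rays, and $2R$ monotone functions with $O(\sqrt n)$ possible values each. So only $e^{O(\sqrt n\log n)}$ families occur. By Br\`egman's inequality~\cite{Bre}, the number of permutations sending each $x$ into $J^+(x)$ is at most
\begin{equation}\label{eq:bregman}
\prod_x\big(|J^+(x)|!\big)^{1/|J^+(x)|}\le\left(\frac Me\right)^n\prod_x\rho_x,\qquad\text{where }\rho_x=\frac{|J(x)|+3\sqrt n}{M}.
\end{equation}
Here $n$ is large, and we used $(u!)^{1/u}=u/e+O(\log(u+1))$.

Suppose that the lemma fails. By~(\ref{eq:stirling}), along some sequence of $n$ there is then a family shared by $e^{-o(n)}(M/e)^n$ cycles with more than $\delta n$ defects. Let $\pi$ be one of them. Then $\sum_x\log\rho_x\ge-o(n)$ by~(\ref{eq:bregman}), and $\sum_x\rho_x\le n+o(n)$ by~(\ref{eq:mantel}). So the nonnegative numbers $\rho_x-1-\log\rho_x$ have sum $o(n)$. It follows that $|J(x)|=M+o(n)$, uniformly outside an exceptional set of $o(n)$ points $x$.

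Since $|J(x)|$ is at least the position of $x$ in its ray, each ray has at most $M+o(n)$ points. The two rays in a block have $2M$ points together, so each has $M+o(n)$. Let $x_r$ be the highest nonexceptional point of $X_r$. The interval $J(x_r)$ has $M+o(n)$ points and contains all but $o(n)$ points of $\pi(X_r)$. So these two sets differ in $o(n)$ points.

Thus $\pi(X_r)$ and $\pi(X_{r+K})$ partition a block, and each is within $o(n)$ points of an interval of half its length. Up to $o(n)$ points they must be the two rays of that block, in some order. Hence $X_r\cup X_{r+K}$ contains either $o(n)$ or $2M-o(n)$ defects. Observation~\ref{obs:tau} excludes the second case, because $n/m\le2M/3$. So $\pi$ has $o(n)$ defects, a contradiction.

\subsection{Proof of Lemma~\ref{lem:few}}
The idea is that $U$ typically carries a point to near the top in one or two steps. Condition (A2) therefore requires labels very close to $0$ just after a defect, or very close to $1$ just before it. We measure this with two potentials.

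Let $0<\eta<1/e$. Call a step {\it remote} if both of its ends are at distance more than $m$ in time from every defect. Let $\cG_\eta$ be the following event:
\begin{quote}
for every ray and all $u,v\in(0,1]$ with $uv\ge\eta$, some remote step from that ray goes from a label below $u/2$ to a label above $1-v/2$.
\end{quote}
It suffices that, for each ray, the pairs of labels of these steps meet every rectangle $(0,2^{-i-1})\times(1-2^{i-2}\eta,1)$ with $1\le i\le\log_2(2/\eta)$. Each rectangle has area $\eta/8$. For small $\delta$ there are at least $M/2$ remote steps from each ray, and they involve disjoint pairs of points. Hence
\begin{equation}\label{eq:good}
\PP(\cG_\eta^{\,c})\le R\log_2(2/\eta)\,e^{-\eta M/16}.
\end{equation}

Put $c(h)=\max\{0,\log(2h)/\log\eta\}$, so that $h=\eta^{c(h)}/2$ when $h\le1/2$. For a finite or infinite sequence in $(0,1)$, define
$$
\Lambda(h_0,h_1,\dots)=j+c(h_j),\qquad\text{where $j$ is the first index with }h_j\ge\eta/2 .
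$$
If there is no such index, let $\Lambda$ be the length of the sequence. The function $\Lambda$ is nonincreasing in each variable. For an integer $j\ge0$ and $0<\gamma\le1$, the inequality $\Lambda\ge j+\gamma$ requires $h_0,\dots,h_{j-1}<\eta/2$ and $h_j\le\eta^\gamma/2$. So for independent uniform variables,
\begin{equation}\label{eq:tail}
\PP(\Lambda\ge t)\le\eta^t\qquad\text{for all real }t.
\end{equation}

Now suppose that $\cA\cap\cG_\eta$ holds. All bottoms have labels below $1/2$, and all tops have labels above $1/2$. For $y\in X_{r+1}$, let $V(y)$ be the least $x\in X_r$ with $U(x)\ge y$. It exists by Observation~\ref{obs:tau}, and
\begin{equation}\label{eq:galois}
U(x)\ge y\iff x\ge V(y).
\end{equation}
Since $U^j$ sends every point to a top for large $j$, the map $V^j$ sends every point to a bottom. Therefore
\begin{align*}
\alpha(x)&=\Lambda\big(h(x),\,h(U(x)),\,h(U^2(x)),\dots\big),\\
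\beta(x)&=\Lambda\big(1-h(x),\,1-h(V(x)),\,1-h(V^2(x)),\dots\big)
\end{align*}
are finite. On each ray, $\alpha$ is nonincreasing and $\beta$ is nondecreasing. If $h(x)\ge\eta/2$, then $h(U(x))>1/2$ by $\cG_\eta$, and the symmetric statement holds for $V$. It follows that
\begin{equation}\label{eq:shift}
\alpha(U(x))=\max\{\alpha(x)-1,0\}\qquad\text{and}\qquad\beta(V(x))=\max\{\beta(x)-1,0\}.
\end{equation}
An ordinary step $x\mapsto y$ has $y\le U(x)$ and $x\ge V(y)$, so
\begin{equation}\label{eq:step}
\alpha(x)\le\alpha(y)+1\qquad\text{and}\qquad\beta(y)\le\beta(x)+1 .
\end{equation}

\begin{obs}\label{obs:defect}
On $\cA\cap\cG_\eta$, every defect $p$ and its image $p'=\pi(p)$ satisfy
$$
\alpha(p')+\beta(p)\ge L\qquad\text{and}\qquad\alpha(p')-\alpha(p)+\beta(p)-\beta(p')\ge L .
$$
\end{obs}

\begin{proof}
We show by induction on $s\ge1$ that if $y$ lies in the ray of $U^s(x)$ and $\alpha(x)+\beta(y)<s$, then $U^s(x)\ge y$. For $s=1$, put $u=\eta^{\alpha(x)}$ and $v=\eta^{\beta(y)}$. Then $uv>\eta$, $h(x)\ge u/2$ and $h(y)\le1-v/2$, so $\cG_\eta$ gives the claim. Let $s\ge2$. If $\beta(y)\ge1$, replace $y$ by $V(y)$. Otherwise replace $x$ by $U(x)$. In either case~(\ref{eq:shift}) makes the new sum less than $s-1$, and the induction hypothesis and~(\ref{eq:galois}) finish the step. Taking $s=L$, we get the first inequality from (A2).

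Condition (A2) also says that $p>U^L(p')$ and $p'<V^L(p)$. By~(\ref{eq:shift}),
$$
\alpha(p')-\alpha(p)\ge\min\{\alpha(p'),L\}\qquad\text{and}\qquad\beta(p)-\beta(p')\ge\min\{\beta(p),L\}.
$$
So the second inequality follows from the first.
\end{proof}

Cut the cycle after each defect, to obtain $d$ runs of ordinary steps. For a run $x_0\mapsto\dots\mapsto x_\ell$, where $\ell\ge0$, put
$$
A=\Lambda\big(h(x_0),\dots,h(x_\ell)\big)\qquad\text{and}\qquad A'=\Lambda\big(1-h(x_\ell),\dots,1-h(x_0)\big).
$$
If some $h(x_j)\ge\eta/2$, then $\alpha(x_0)\le A$ by~(\ref{eq:step}). If not, then $\alpha(x_0)-\alpha(x_\ell)\le\ell<A$. So in both cases $\alpha(x_0)-\alpha(x_\ell)\le A$, and likewise $\beta(x_\ell)-\beta(x_0)\le A'$. Summing over the runs and using Observation~\ref{obs:defect}, we find that
$$
\sum_{\rm runs}(A+A')\ge dL\qquad\text{on }\cA\cap\cG_\eta .
$$

We now bound the unconditional probability of this inequality. For $0<\lambda<1$, (\ref{eq:tail}) gives $\EE\,\eta^{-\lambda A}\le1/(1-\lambda)$, and the same holds for $A'$. As $A$ is nonincreasing and $A'$ is nondecreasing in the labels, Harris's inequality~\cite{Har} gives $\EE\,\eta^{-\lambda(A+A')}\le(1-\lambda)^{-2}$. Different runs are independent. Markov's inequality with $\lambda=1-1/\log(1/\eta)$ yields
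$$
\PP(\cA\cap\cG_\eta)\le(1-\lambda)^{-2d}\eta^{\lambda dL}=\left(e^L\eta^L\log^2(1/\eta)\right)^d .
$$
Take $\eta=16RL\,(d/n)\log(n/d)$, which is less than $1/e$ when $\delta$ is small. Then $e^{-\eta M/16}=(d/n)^{Ld}$, and adding~(\ref{eq:good}) proves the lemma.

\subsection{Proof of Lemma~\ref{lem:fixed}}
Fix $d$ and a separated word, with defects $p_1,\dots,p_d$. Implied constants may now depend on $d$, but not on the word. Call an event {\it negligible} if its probability is $o\big((n^{-L}\log n)^d\big)$.

For $0\le j<L$, put $y_{i,j}=\pi^{j+1}(p_i)$ and $z_{i,j}=\pi^{-j}(p_i)$. These $2dL$ points are distinct, and none is an end of a remote step. Given $\eta$, set
$$
A_i=\Lambda\big(h(y_{i,0}),\dots,h(y_{i,L-1})\big),\qquad A_i'=\Lambda\big(1-h(z_{i,0}),\dots,1-h(z_{i,L-1})\big).
$$
These $2d$ variables take values in $[0,L]$. They are independent of each other and of the labels on remote steps. On $\cA\cap\cG_\eta$, inequality~(\ref{eq:step}) gives
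\begin{equation}\label{eq:window}
A_i\ge\min\{\alpha(y_{i,0}),L\}\qquad\text{and}\qquad A_i'\ge\min\{\beta(z_{i,0}),L\},
\end{equation}
so $A_i+A_i'\ge L$ by Observation~\ref{obs:defect}.

The law of $A_i$ has mass at most $\eta^j$ at each integer $j$, and elsewhere has a density that is at most $\eta^t\log(1/\eta)$ at $t$. Apply~(\ref{eq:tail}) to $A_i'$ and integrate over $A_i$. For a set $T\subseteq[0,L]$ of measure $|T|$ and for $t\ge0$, we get
\begin{equation}\label{eq:local}
\PP(A_i\in T,\ A_i+A_i'\ge L+t)\le\eta^{L+t}\big(L+1+|T|\log(1/\eta)\big).
\end{equation}

\subsubsection*{Discarding negligible events}
Put
$$
\eta_0=\frac{\log^2n}{n},\qquad\eta=\frac{(\log\log n)^2}{n},\qquad\eps=\frac1{\sqrt{\log n}} .
$$
By~(\ref{eq:good}), $\cG_{\eta_0}^{\,c}$ is negligible. Both $\PP(\cG_\eta^{\,c})$ and $\eta^\eps$ tend to zero faster than any power of $1/\log n$. Using~(\ref{eq:local}) with $\eta_0$, and independence, we obtain
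$$
\PP(\cA\cap\cG_{\eta_0}\cap\cG_\eta^{\,c})=O\big((\eta_0^L\log n)^d\big)\,\PP(\cG_\eta^{\,c}).
$$
So $\cA\cap\cG_\eta^{\,c}$ is negligible. From here on, $c$, $\Lambda$, $\alpha$, $\beta$, $A_i$ and $A_i'$ are defined using $\eta$.

Let $\cH$ be the event that $L\le A_i+A_i'\le L+\eps$ for all $i$, and that the fractional parts $\gamma_i$ of the $A_i$ are at distance at least $3\eps$ from $0$, from $1$ and from one another. By~(\ref{eq:local}),
\begin{equation}\label{eq:H}
\PP(\cH)=O\big((\eta^L\log n)^d\big),\qquad\PP(\cA\cap\cG_\eta\cap\cH^c)=O\big((\eps+\eta^\eps)(\eta^L\log n)^d\big).
\end{equation}
For the second estimate, use $t=\eps$, or condition on the other defects and use a set $T$ of measure $O(\eps)$. Since $\eps(\eta n)^{Ld}\to0$, the second event is negligible. So is $\cH\cap\cG_\eta^{\,c}$, by independence. We may therefore work on $\cH\cap\cG_\eta$.

On $\cH$, write $A_i=s_i+\gamma_i$ with $s_i\in\{0,\dots,L-1\}$. Then $A_i'=s_i'+\gamma_i'$, where
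$$
s_i'=L-1-s_i\qquad\text{and}\qquad1-\gamma_i\le\gamma_i'\le1-\gamma_i+\eps .
$$
So the $\gamma_i'$ lie in $[3\eps,1-2\eps]$ and are at least $2\eps$ apart. Give $y_{i,j}$ the {\it depth} $A_i-j$ for $j\le s_i$, and give $z_{i,j}$ the depth $A_i'-j$ for $j\le s_i'$. We sort the points into four kinds.
\begin{itemize}
\item The {\it low} points are the $y_{i,j}$ with $j<s_i$. Their labels are below $\eta/2$.
\item The {\it high} points are the $z_{i,j}$ with $j<s_i'$. Their labels are above $1-\eta/2$.
\item The {\it pivots} are $y_{i,s_i}$ and $z_{i,s_i'}$. They lie in consecutive rays, and have labels $u_i$ and $1-v_i$, where $u_i=\eta^{\gamma_i}/2$ and $v_i=\eta^{\gamma_i'}/2$.
\item All other points are {\it free}.
\end{itemize}
The event that $\cH$ holds with a given vector $(s_i)$ depends only on the labels of the first three kinds. Conditionally on it, the free labels are independent and uniform.

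\subsubsection*{The structure of an admissible labeling}
We claim that, up to negligible events, $\cA$ is the event that $\cH$ and the following two conditions hold.
\begin{enumerate}
\item[(E1)] In each ray, the low points lie below all other points, with deeper ones lower. The high points lie above all other points, with deeper ones higher.
\item[(E2)] For each $i$, no ordinary step from the ray of $y_{i,s_i}$ goes from a label at most $u_i$ to a label at least $1-v_i$.
\end{enumerate}

First we derive (E1) from $\cA\cap\cH\cap\cG_\eta$. The successor of a free point is either free or a pivot with label above $1/2$. So the conditional probability that some free $x$ has $h(x)<\eta/2$ and $c(h(\pi(x)))>\eps$ is at most $n\eta^{1+\eps}$. By~(\ref{eq:H}) we may discard this event, and also its mirror image for labels near $1$. By~(\ref{eq:step}), every point that is not low then has $\alpha\le1+\eps$, and every point that is not high has $\beta\le1+\eps$.

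On the other hand, (\ref{eq:step}), (\ref{eq:window}) and Observation~\ref{obs:defect} show that a low point satisfies
$$
A_i-j\ \ge\ \alpha(y_{i,j})\ \ge\ \alpha(y_{i,0})-j\ \ge\ L-A_i'-j\ \ge\ A_i-j-\eps .
$$
So $\alpha$ lies between the depth minus $\eps$ and the depth. The same holds for $\beta$ at the high points. The depths of low points are at least $1+3\eps$ and at least $2\eps$ apart, and so are the depths of high points. As $\alpha$ and $\beta$ are monotone on rays, (E1) follows.

Next, assume $\cH\cap\cG_\eta$ and (E1). We show that $\cA$ is then equivalent to (E2). Defects have labels above $1/2$, and their images have labels below $1/2$. So (A1) holds and every top ends an ordinary step, which means that $U$ and $V$ are defined.

The points below a low point $y_{i,j}$ are deeper low points. Their successors are low points or pivots that are deeper than $y_{i,j+1}$, and hence lie below it. Thus $U(y_{i,j})=y_{i,j+1}$ for $j<s_i$. In the same way, $V(z_{i,j})=z_{i,j+1}$ for $j<s_i'$. By~(\ref{eq:galois}),
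$$
U^L(y_{i,0})<z_{i,0}\iff U(y_{i,s_i})<z_{i,s_i'} ,
$$
and the right side is (E2) for the index $i$. This proves the claim.

\subsubsection*{Computing the probability}
Fix $(s_i)$. Condition on labels of the nonfree points for which $\cH$ holds, and for which the low and high points are ordered among themselves as in (E1). Let $\xi_r$ be the largest low label in $X_r$, and let $1-\zeta_r$ be the smallest high label. Take $\xi_r$ or $\zeta_r$ to be $0$ if there is no such point. Then (E1) and (E2) say that none of the following events occurs:
\begin{itemize}
\item a given free point of $X_r$ has label below $\xi_r$;
\item a given free point of $X_r$ has label above $1-\zeta_r$;
\item a given ordinary step violates (E2) for a given $i$.
\end{itemize}
An ordinary step between two nonfree points stays on one side of $1/2$, and cannot violate (E2). There are $2d$ steps with exactly one free end, and each violates (E2) with probability $O(\eta^{3\eps})$. We set these aside.

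There remain $O(n)$ events, each of probability at most $\eta$, since $u_iv_i\le\eta/4$. Their probabilities add up to $(M+O(1))W$, where
$$
W=\sum_r(\xi_r+\zeta_r)+\sum_iu_iv_i=O(\eta).
$$
Each event shares a label with $O(1)$ others and is independent of all the rest jointly. Two distinct events that share a label occur together with probability at most $\eta^{1+3\eps}$. Indeed, two events for the same point are incompatible, as are events for two consecutive steps. An event for a point and one for a step confine the other end of the step to an interval of length $u_i$ or $v_i$, which is at most $\eta^{3\eps}$. Two events for the same step have indices $i,i'$ with $u_i\le\eta^{3\eps}u_{i'}$, and joint probability at most $u_iv_{i'}\le\eta^{1+3\eps}$.

We apply the Chen--Stein bound~\cite[Theorem 1]{AGG}. It states that the probability that none of the events $F$ occurs differs from $\exp(-\sum\PP(F))$ by at most
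$$
\sum\PP(F)\PP(F')+\sum_{F\ne F'}\PP(F\cap F'),
$$
where both sums run over the pairs that share a label. Here this error is $O(n\eta^{1+3\eps})$. Hence the conditional probability of (E1) and (E2) is $e^{-MW}+O(\eta^\eps)$. By~(\ref{eq:H}), the error term has negligible integral.

The integral of $e^{-MW}$ over the nonfree labels factors. A ray with $b\ge1$ low points contributes
$$
\int_{0<t_1<\dots<t_b<\eta/2}e^{-Mt_b}\,dt_1\cdots dt_b\sim M^{-b},
$$
because $\eta M\to\infty$. This does not depend on which order (E1) prescribes. The same holds for high points, and there are $d(L-1)$ low and high points in all.

For the pivots, use the coordinates $\gamma_i$ and $\omega_i=u_iv_i$, so that $du_i\,dv_i=\log(1/\eta)\,d\gamma_i\,d\omega_i$. The vector $(\gamma_i)$ ranges over a set of measure $1-O(\eps)$, and each $\omega_i$ ranges over $[\eta^{1+\eps}/4,\eta/4]$. As $M\eta^{1+\eps}\to0$, each pair of pivots contributes $(1+o(1))(\log n)/M$.

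Summing over the $L^d$ vectors $(s_i)$, we conclude that
$$
P(w)\sim L^d\,M^{-d(L-1)}\left(\frac{\log n}M\right)^d=\left(LM^{-L}\log n\right)^d .
$$
This proves Lemma~\ref{lem:fixed}, and with it Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

For $m=3$ we have $K=1$, $R=2$, $M=n/2$ and $\kappa_1=1$. So~(\ref{eq:Dmu}) and Stirling's formula give
$$
\mu_n=\frac{8\log n}{n}\qquad\text{and}\qquad\frac{D_n}{(n-1)!}=\frac{2\,\Gamma(n/2+1)^2}{n!}\sim\frac{\sqrt{2\pi n}}{2^n}.
$$
Both cases now follow from Theorem~\ref{thm:main}. For even $n$ we obtain the more precise formula
$$
a_n(3)=\left(\frac n2\right)!\left(\frac n2-1\right)!\left(1+(32+o(1))\frac{\log^2n}{n^2}\right).
$$

\section{Proof of Proposition~\ref{prop:theta}}\label{sec:theta}

The {\it excedance set} of a permutation $\pi$ is $\{i:\pi(i)>i\}$. Ehrenborg and Steingr\'{\i}msson~\cite{ES} proved that $\{1,\dots,\lfloor n/2\rfloor\}$ is a most common excedance set among permutations of $[n]$. By~\cite{ALN}, the number of permutations with this excedance set is $(1/(2\log2)+o(1))^n\,n!$.

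Let $\theta\in C_\ell$, fix a small $\eps>0$, and let $Q$ be a large constant. Split $[n]$ into $Q$ intervals of at most $2n/Q$ points each. Call $i$ {\it internal} if $i$ and $\pi(i)$ lie in the same interval. With $j=\lceil\eps n\rceil$, the number of permutations with at least $j$ internal points is at most
$$
\binom nj\left(\frac{2n}Q\right)^j(n-j)!\le\left(\frac{2e}{\eps Q}\right)^jn!\le2^{-n}n!,
$$
provided $Q$ is large in terms of $\eps$.

Now let $\pi$ be a cycle with fewer than $j$ internal points that does not force $\theta$. In one of the $Q$ intervals, read the points that are not internal from left to right. Each is sent above or below the interval. If the direction changed $2\ell$ times, the hull of the interval would contain disjoint closed intervals $I_1<\dots<I_\ell$, each mapped by $f_\pi$ over the whole hull. The loop $I_1\to I_{\theta(1)}\to I_{\theta^2(1)}\to\dots\to I_1$ would then carry a periodic orbit of type $\theta$. So there are fewer than $2\ell$ changes in each interval.

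The excedance set of $\pi$ is determined by the initial directions, the places of these changes, and the internal points with their directions. It therefore has at most $n^{O(1)}(2e/\eps)^{\eps n}$ possible values. The results quoted above give the upper bound on letting $\eps\to0$.

For the lower bound, suppose that $\pi$ has no stretching pair. Then $f_\pi(t)-t$ changes sign only once, from positive to negative, so no periodic orbit of $f_\pi$ has a stretching pair. If $\theta$ has one, then $\pi$ does not force $\theta$. By~\cite{ALN} there are $(1/(2\log2)+o(1))^n\,n!$ such cycles $\pi$.

\section*{Appendix: Proof of Fact~\ref{fact}}

A member of $\cD_{k+1}(2K)$ induces a member of $\cD_k(K)$ on the pairs $\{2i-1,2i\}$. It is determined by this cycle and by the set of pairs on which it is decreasing, and it is cyclic exactly when that set has odd size. So $|\cD_{k+1}(2K)|=2^{K-1}|\cD_k(K)|$, and $|\cD_k(K)|=\kappa_k$ by induction.

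Put $N=n/K$. To specify a member of $\cD_k(n)$, choose the cycle that it induces on the blocks of level $k$, and then $K$ bijections between successive blocks whose composite is an $N$-cycle. There are $\kappa_k(N!)^{K-1}(N-1)!$ choices, which proves Statement~(1).

For Statement~(2), note that $f_\pi$ permutes the hulls of each level $j\le k$ cyclically. Suppose that a periodic orbit lies in the hulls of level $j<k$ but not in those of level $j+1$. It then stays in the central unit intervals of the hulls of level $j$, and $f_\pi$ is affine on each of these. So $f_\pi^{2^j}$ permutes the points of the orbit in one such interval both cyclically and monotonically. There are at most two of these points, and the period is $2^j$ or $2^{j+1}$.

\begin{thebibliography}{99}

\bibitem{AAAI} U.~G.~Abdulla, R.~U.~Abdulla, M.~U.~Abdulla and N.~H.~Iqbal, \emph{Classification of the second minimal odd periodic orbits in the Sharkovskii ordering}, arXiv:1701.02695.

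\bibitem{ALM} Ll.~Alsed\`a, J.~Llibre and M.~Misiurewicz, \emph{Combinatorial dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.

\bibitem{ALN} R.~F.~de Andrade, E.~Lundberg and B.~Nagle, \emph{Asymptotics of the extremal excedance set statistic}, European J. Combin. \textbf{46} (2015), 75--88; arXiv:1403.0691.

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. \textbf{17} (1989), 9--25.

\bibitem{Bal} S.~Baldwin, \emph{Generalizations of a theorem of Sarkovskii on orbits of continuous real-valued functions}, Discrete Math. \textbf{67} (1987), 111--127.

\bibitem{Ber} C.~Bernhardt, \emph{Simple permutations with order a power of two}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 179--186.

\bibitem{BM} A.~Blokh and M.~Misiurewicz, \emph{New order for periodic orbits of interval maps}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 565--574.

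\bibitem{Bre} L.~M.~Br\`egman, \emph{Some properties of nonnegative matrices and their permanents}, Soviet Math. Dokl. \textbf{14} (1973), 945--949.

\bibitem{CLN} J.~Cooper, E.~Lundberg and B.~Nagle, \emph{Generalized pattern frequency in large permutations}, Electron. J. Combin. \textbf{20} (2013), no.~1, P28.

\bibitem{ES} R.~Ehrenborg and E.~Steingr\'{\i}msson, \emph{The excedance set of a permutation}, Adv. in Appl. Math. \textbf{24} (2000), 284--299.

\bibitem{EKR} P.~Erd\H{o}s, D.~J.~Kleitman and B.~L.~Rothschild, \emph{Asymptotic enumeration of $K_n$-free graphs}, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II, Accad. Naz. Lincei, 1976, 19--27.

\bibitem{Har} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{LMPY} T.-Y.~Li, M.~Misiurewicz, G.~Pianigiani and J.~A.~Yorke, \emph{No division implies chaos}, Trans. Amer. Math. Soc. \textbf{273} (1982), 191--199.

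\bibitem{LY} T.-Y.~Li and J.~A.~Yorke, \emph{Period three implies chaos}, Amer. Math. Monthly \textbf{82} (1975), 985--992.

\bibitem{Lun} E.~Lundberg, \emph{Almost all orbit types imply period-3}, Topology Appl. \textbf{154} (2007), 2741--2744.

\bibitem{Sha} A.~N.~Sharkovsky, \emph{Coexistence of cycles of a continuous map of the line into itself}, Ukrain. Mat. Zh. \textbf{16} (1964), 61--71.

\bibitem{Ste} P.~\v{S}tefan, \emph{A theorem of \v{S}arkovskii on the existence of periodic orbits of continuous endomorphisms of the real line}, Comm. Math. Phys. \textbf{54} (1977), 237--248.

\end{thebibliography}

\end{document}
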